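\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1.00in]{geometry}

\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rat}{\dashrightarrow}
\newcommand{\wa}{\widehat{\alpha}}
\newcommand{\wrho}{\widehat{\rho}}
\newcommand{\set}[1]{\left\{ #1 \right\}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Waldschmidt Constant of Twelve Points Takes Infinitely Many Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that the Waldschmidt constants of sets of \(r\) distinct
  points in the complex projective plane form an infinite set when
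  \(r = 12\) or \(r \geq 14\), and a finite set when \(r \leq 9\).  In
  particular, the Waldschmidt constant is not a constructible function
  of the points.  The configurations are explicit, and their constants
  are rational numbers indexed by the solutions of a Pell equation.  We
  also show that the asymptotic resurgence of twelve points takes
  infinitely many values.
\end{abstract}

\maketitle

\section{Introduction}

Let \(Z \subset \P^2\) be a finite set of points with homogeneous ideal
\(I\).  The symbolic power \(I^{(m)}\) is generated by the forms
vanishing to order at least \(m\) along \(Z\), and the Waldschmidt
constant of \(Z\) is
\[
\wa(Z) = \inf_{m \geq 1} \frac{\alpha(I^{(m)})}{m}
= \lim_{m \to \infty} \frac{\alpha(I^{(m)})}{m},
\]
where \(\alpha\) denotes the least degree of a nonzero element.  Write
\(\cW_r\) for the set of numbers \(\wa(Z)\), as \(Z\) ranges over the
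sets of \(r\) distinct points.  To classify these sets by their
Waldschmidt constants, one must first know whether \(\cW_r\) is finite.
We answer this question for all but three values of \(r\).

\begin{theorem}
\label{main}
Over the complex numbers, the following hold:
\begin{enumerate}
\item If \(m\) and \(y\) are positive integers with \(m^2 - 6y^2 = 1\),
  then \(3 + y/m \in \cW_{12}\).
\item \(\cW_r\) is infinite if \(r = 12\) or \(r \geq 14\).
\item \(\cW_r\) is finite if \(r \leq 9\).
\end{enumerate}
\end{theorem}

The numbers in (1) are \(17/5,\, 167/49,\, 1653/485, \ldots\), and they
increase to \(3 + 1/\sqrt{6}\).  I do not know whether \(\cW_r\) is
finite for \(r = 10\), \(11\), or \(13\).

The same behavior occurs in the containment problem for symbolic and
ordinary powers.  The asymptotic resurgence of \(I\), a variant of the
resurgence of Bocci and Harbourne~\cite{bh} introduced by Guardo,
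Harbourne, and Van Tuyl~\cite{ghvt}, is
\[
\wrho(Z) = \sup \set{ a/b : I^{(at)} \not\subset I^{bt} \text{ for all
  } t \gg 0}.
\]

\begin{theorem}
\label{resurgence}
If \(m\) and \(y\) are positive integers with \(m^2 - 10y^2 = 1\), then
there is a set \(Z \subset \P^2\) of twelve distinct points with
\[
\wrho(Z) = \frac{4(m-y)}{3m-2y}.
\]
In particular, \(\wrho\) takes infinitely many values on sets of twelve
points.
\end{theorem}

Earlier results on \(\cW_r\) concern few points, small constants, or
general position.  Geramita, Harbourne, and Migliore~\cite{ghm} divide
the sets of at most eight points into finitely many types, each of which
determines the Hilbert functions of all symbolic powers.  The
configurations with small Waldschmidt constant are classified
in~\cite{dst} and~\cite{farnik}.  For \(r \geq 10\) very general points,
Nagata's conjecture gives \(\wa(Z) = \sqrt{r}\); a proof of the
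conjecture has recently been announced~\cite{openai},\cite{eckl}, and is
not needed here.  For Seshadri constants, which measure the boundary of
the nef cone instead of the effective cone, there are finiteness theorems
away from the maximal possible value~\cite{oguiso},\cite{hr}.  Since
\(3 + 1/\sqrt{6} < \sqrt{12}\), Theorem~\ref{main} shows that these have
no analogue for Waldschmidt constants.

Our configurations are invariant under an involution.  They lie on no
cubic, but the quotient of the blow-up has a resolution with an
anticanonical curve \(\Gamma\).  On such a surface the negative curves
are controlled by restricting line bundles to \(\Gamma\), as in the work
of Looijenga~\cite{looijenga} and Harbourne~\cite{harbourne}.  The
solutions of a Pell equation give a sequence of classes of square
\(-2\), and the order of a torsion point of \(\Pic^0(\Gamma)\) decides
which of them is the first to be effective.

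Several of these ingredients have appeared elsewhere.
Lesieutre~\cite{lesieutre} uses a sequence of \((-2)\)-classes, each
effective on its own special locus, to show that nefness of an irrational
class on ten-point blow-ups of \(\P^2\) is not an open condition.
Symmetric curves and Pell's equation are used to compute Seshadri
constants of abelian surfaces in Bauer's paper~\cite{bauer}.  Sequences of
classes with equal multiplicities which converge to an irrational ray
orthogonal to the canonical class are studied by Dionne and
Roth~\cite{dr} on blow-ups of \(\P^1 \times \P^1\).  I also recall that
Laface and Ugaglia combine such classes with finite quotients in work on
irrational Seshadri constants, although I have not been able to confirm
the reference.

Section~\ref{prelim} gives criteria for a class to be effective or nef.
Section~\ref{conic} treats \(r = 12\) and \(r \geq 15\), and
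Section~\ref{quadric} treats \(r = 14\) and proves
Theorem~\ref{resurgence}.  Section~\ref{nine} deals with \(r \leq 9\).
Theorem~\ref{main} is the combination of Corollary~\ref{allr} with
Lemmas~\ref{valuetwo} and~\ref{finite}.

\section{Preliminaries}
\label{prelim}

All surfaces below are smooth, projective, and rational, so we do not
distinguish linear from numerical equivalence.  Let \(X = X_Z\) be the
blow-up of \(\P^2\) along \(Z\), let \(H\) be the pullback of a line, and
let \(E\) be the sum of the exceptional curves.  The part of \(I^{(m)}\)
of degree \(d\) is \(H^0(X, dH - mE)\).

\begin{lemma}
\label{certificate}
Let \(w\) be a rational number.  Suppose that a positive multiple of
\(wH - E\) is effective, and that \(D \cdot (wH - E) = 0\) for some
nonzero nef class \(D\).  Then \(\wa(Z) = w\).
\end{lemma}
\begin{proof}
  The first hypothesis gives \(\wa(Z) \leq w\).  If \(dH - mE\) is
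  effective, then
  \[
  0 \leq D \cdot (dH - mE) = (d - mw) \, D \cdot H.
  \]
  By the Hodge index theorem \(D \cdot H > 0\), and so \(d \geq mw\).
\end{proof}

We will often use the Hodge index theorem in the following form.  If
\(A\), \(D\), and \(v\) are real divisor classes on a surface and
\(A^2 > 0\), then
\begin{equation}
\label{hodge}
D^2 \geq 0, \quad D \cdot A \geq 0, \quad v^2 \geq 0, \quad v \cdot A \geq 0
\quad \Longrightarrow \quad D \cdot v \geq 0.
\end{equation}
We will also use the fact that if \(n_1,\ldots,n_k\) are integers with
mean \(\bar n\), and are not all equal, then
\begin{equation}
\label{variance}
\sum_i (n_i - \bar n)^2 = \frac1k \sum_{i < i'} (n_i - n_{i'})^2 \geq 1 - \frac1k.
\end{equation}

\begin{lemma}[cf.~\cite{harbourne},\cite{looijenga}]
\label{anticanonical}
Let \(Y\) be a rational surface, and let \(\Gamma \in |{-K_Y}|\) be
either a smooth elliptic curve or a cycle of two smooth rational curves.
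Let \(\Lambda \subset \Pic(Y)\) be the subgroup orthogonal to all
components of \(\Gamma\), and suppose that \(A \in \Lambda\) is nef with
\(A^2 > 0\).
\begin{enumerate}
\item If \(T \not\subset \Gamma\) is an irreducible curve with \(T^2 <
  0\), then either \(T^2 = -1\) and \(T \cdot \Gamma = 1\), or \(T^2 =
  -2\) and \(T\) is disjoint from \(\Gamma\).
\item If \(\delta \in \Lambda\) has \(\delta^2 = -2\), \(\delta \cdot A
  > 0\), and \(\delta\vert_\Gamma \cong \cO_\Gamma\), then \(\delta\) is
  effective.
\item If \(D \in \Lambda\) has \(D^2 > 0\), \(D \cdot A > 0\), and \(D
  \cdot T \geq 0\) for all curves \(T\) as in \textup{(1)}, then \(D\)
  is nef.
\end{enumerate}
\end{lemma}
\begin{proof}
  Adjunction gives \(T^2 = 2p_a(T) - 2 + T \cdot \Gamma\), which proves
  (1).  In (2), the classes \(-\delta\) and \(-\Gamma - \delta\) have
  negative intersection with \(A\), so by Serre duality
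  \(h^2(\delta - \Gamma) = h^2(\delta) = 0\).  Hence \(H^1(Y,\delta)\)
  surjects onto \(H^1(\Gamma,\cO_\Gamma) \neq 0\).  Riemann--Roch gives
  \(\chi(\delta) = 0\), and therefore \(h^0(\delta) = h^1(\delta) > 0\).
  In (3), \(D\) has degree \(0\) on the components of \(\Gamma\), and it
  has nonnegative degree on curves of nonnegative square
  by~\eqref{hodge}.
\end{proof}

\section{A conic, a line, and a point}
\label{conic}

Call a pair of integers \((j,k)\) \emph{admissible} if either \((j,k) =
(4,5)\), or \(j \geq 3\), \(k\) is even, and \(|2j - k| \leq 2\).  Fix an
admissible pair and set
\[
\theta = 1 - \frac1j - \frac2k, \qquad n = \frac{\lcm(2j,k)}{2}, \qquad
\Delta = n^2 \theta.
\]
Then \(\theta \geq 1/6\), and \(n/j\), \(2n/k\), and \(\Delta\) are
integers.  Moreover \(\Delta\) is not a square.  Indeed, \(\theta\) is
\(7/20\), or \((j-2)/j\), or \((h^2-h-1)/(h(h+1))\) for some \(h \geq
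2\); the last fraction is in lowest terms, and neither \(j(j-2)\) nor
\(h(h+1)\) is a square.  Thus the equation
\begin{equation}
\label{pell}
m^2 - \Delta y^2 = 1
\end{equation}
has infinitely many solutions in positive integers.  Fix one of them.

Choose \(b_1,\ldots,b_j,c_1,\ldots,c_{k-1} \in \C^\ast\) to be
multiplicatively independent (distinct primes will do), and then choose
\(c_k \in \C^\ast\) so that
\[
\tau = (b_1 \cdots b_j)^{2n/j} \, (c_1 \cdots c_k)^{-2n/k}
\]
is a root of unity of order exactly \(y\).  The group of multiplicative
relations among the \(b_l\) and \(c_i\) has rank one, so the exponent
vector of any relation is proportional to that of \(\tau\).  In
particular the \(b_l\) are distinct, as are the \(c_i\).  Let \(Z\)
consist of the \(1 + j + 2k\) points
\[
o = [0,0,1], \qquad [1,b_l,0] \quad (1 \leq l \leq j), \qquad
[1,c_i,\pm\sqrt{c_i}] \quad (1 \leq i \leq k).
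\]
The second group of points lies on the line \(L = \set{x_2 = 0}\), and
the third on the conic \(Q = \set{x_2^2 = x_0x_1}\).  Accordingly we write
\(E = E_o + E_L + E_Q\) on \(X = X_Z\).

The map \([x_0,x_1,x_2] \mapsto [x_0,x_1,x_2^2]\) from \(\P^2\) to
\(\P(1,1,2)\) induces a double cover from the blow-up of \(\P^2\) at
\(o\) to the Hirzebruch surface \(\F_2\).  Let \(s\) be the negative
section of \(\F_2\), let \(f\) be a fiber, and put \(u = s + 2f\), so that
\(-K_{\F_2} = 2u\).  The images of \(L\) and \(Q\) are sections of class
\(u\).  We identify each with \(\P^1\) by means of \(\xi = x_1/x_0\); they
meet transversely at \(\xi = 0\) and \(\xi = \infty\).

Construct \(Y\) from \(\F_2\) as follows.  On the image of \(L\), blow up
each point \(\xi = b_l\), and then the point above it on the strict
transform of that section.  Let \(e_l\) and \(e_l'\) be the total
transforms of the two exceptional curves.  On the image of \(Q\), blow up
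each point \(\xi = c_i\), with exceptional curve \(e_i''\).  The strict
transforms of the two sections are
\[
B = u - \sum_l (e_l + e_l'), \qquad C = u - \sum_i e_i'',
\]
and \(\Gamma = B + C\) is an anticanonical cycle.  Let \(g : X' \to Y\) be
a resolution of the rational map \(X \rat Y\).  Then
\begin{equation}
\label{pullback}
g^\ast u = 2H, \qquad g^\ast s = 2E_o, \qquad
g^\ast \sum_l (e_l + e_l') = 2E_L, \qquad g^\ast \sum_i e_i'' = E_Q.
\end{equation}
For the third equality, write the cover near \([1,b_l,0]\) as \((t,z)
\mapsto (t,v) = (t,z^2)\).  The ideal \((t^2,v)\) generates \(\cO_Y(-e_l -
e_l')\), while its pullback \((t^2,z^2)\) generates the ideal of twice the
exceptional curve of \(X\).  If a combination of the four classes
in~\eqref{pullback} is nef or effective on \(Y\), the same is therefore
true of the corresponding class on \(X\).

Every class on \(Y\) can be written as
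\begin{equation}
\label{class}
T = xs + cf - \sum_l (n_l e_l + n_l' e_l') - \sum_i n_i'' e_i''.
\end{equation}
It lies in \(\Lambda\) exactly when \(c = \sum_l (n_l + n_l') = \sum_i
n_i''\).  In that case its restrictions to \(B\) and \(C\) are the divisors
of the functions
\[
(\xi-1)^c \prod_l (\xi - b_l)^{-n_l-n_l'} \qquad \text{and} \qquad
(\xi-1)^c \prod_i (\xi - c_i)^{-n_i''}.
\]
Comparing values at \(0\) and \(\infty\), we see that
\begin{equation}
\label{period}
T\vert_\Gamma \cong \cO_\Gamma \quad \Longleftrightarrow \quad
\prod_l b_l^{n_l + n_l'} = \prod_i c_i^{n_i''}.
\end{equation}

Consider the integral class
\[
A = nu - \frac nj \sum_l (e_l + e_l') - \frac{2n}{k} \sum_i e_i''
= \frac nj B + \frac{2n}{k} C + \frac{\Delta}{n} u.
\]
The first expression shows that \(A \in \Lambda\) and \(A \cdot s = 0\).
The second then shows that \(A\) is nef, with \(A^2 = 2\Delta\).
By~\eqref{period}, the line bundle \(A\vert_\Gamma\) has the same order as
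\(\tau\), namely \(y\).  Let \(W\) be the real span of \(A\) and \(s\), and
set
\[
\delta = yA - ms, \qquad D = mA - \Delta y s.
\]
By~\eqref{pell} we have \(\delta^2 = -2\) and \(D^2 = 2\Delta\), and
clearly \(D \cdot \delta = 0\).

\begin{lemma}
\label{nefone}
The class \(\delta\) is effective, and \(D\) is nef.
\end{lemma}
\begin{proof}
  The first claim follows from Lemma~\ref{anticanonical}(2).  For the
  second, let \(T\) be a curve as in Lemma~\ref{anticanonical}(1), written
  in the form~\eqref{class}; we must show that \(D \cdot T \geq 0\).
  There is an orthogonal decomposition
  \[
  N^1(Y) = W \oplus \langle B, C \rangle \oplus V,
  \]
  where \(V\) consists of the combinations of exceptional classes in which
  the \(2j\) coefficients of the \(e_l\) and \(e_l'\) sum to zero, and so
  do the \(k\) coefficients of the \(e_i''\).  Write \(T = T_W + T_\Gamma
  + T_V\).  Since \(T_W \cdot A = T \cdot A \geq 0\), it follows
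  from~\eqref{hodge} that \(D \cdot T \geq 0\) whenever \(T_W^2 \geq 0\).

  Suppose first that \(T^2 = -1\), so that \((T \cdot B, T \cdot C)\) is
  \((1,0)\) or \((0,1)\).  We claim that \(T_V \neq 0\).  Otherwise all
  \(n_l\) and \(n_l'\) have a common value \(\beta\), all \(n_i''\) have a
  common value \(\gamma\), and
  \[
  (c - 2j\beta, \, c - k\gamma) = (1,0) \text{ or } (0,1).
  \]
  This is impossible if \(k\) is even.  If \((j,k) = (4,5)\), the equation
  \(T^2 = -1\) reads
  \[
  (c-2x)^2 = c^2 + 2 - 16\beta^2 - 10\gamma^2.
  \]
  In the case \((1,0)\) we have \(c \equiv 0\) and \(\beta \equiv 3 \pmod
  5\), so the right side is \(3\) modulo \(5\).  In the case \((0,1)\) we
  have \(c \equiv 0\) and \(\gamma \equiv 3 \pmod 8\), so the right side is
  \(8\) modulo \(16\).  Neither is a square, and the claim follows.

  Put \(\mu = \min(2j,k)\).  By~\eqref{variance}, \(-T_V^2 \geq 1 -
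  1/\mu\).  The intersection matrix of \(B\) and \(C\) is
  \(\left(\begin{smallmatrix} 2-2j & 2 \\ 2 & 2-k
  \end{smallmatrix}\right)\), with determinant \(\eta = (2j-2)(k-2) - 4 =
  2jk\theta > 0\).  Hence \(-T_\Gamma^2\) is \((k-2)/\eta\) or
  \((2j-2)/\eta\), and is at least \((\mu-2)/\eta\).  Now \(\eta \leq
  \mu(\mu-2)\): this is clear if \(|2j-k| \leq 2\), and it reads \(14 \leq
  15\) for the pair \((4,5)\).  Thus \(-T_\Gamma^2 \geq 1/\mu\), and
  \[
  T_W^2 = -1 - T_\Gamma^2 - T_V^2 \geq 0.
  \]

  Suppose next that \(T^2 = -2\), so that \(T \in \Lambda\) and
  \(T\vert_\Gamma\) is trivial.  By~\eqref{period} and the choice of the
  points, \(n_l + n_l' = c/j\) for all \(l\) and \(n_i'' = c/k\) for all
  \(i\).  Consequently
  \[
  T_W^2 = -2 - T_V^2 = -2 + \frac12 \sum_l (n_l - n_l')^2.
  \]
  The integers \(n_l - n_l'\) all have the parity of \(c/j\).  If they are
  odd then \(j \geq 4\), because for \(j = 3\) both \(k\) and \(c\) are
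  even.  So \(T_W^2 \geq 0\) unless all of these integers vanish.

  In the remaining case \(c\) is divisible by \(2j\) and by \(k\), and so
  \(T = y'A - m's\) for integers \(y'\) and \(m'\) with \(m'^2 - \Delta
  y'^2 = 1\).  We have \(y' \geq 0\) because \(A\) is nef, and \(y \mid
  y'\) because \(T\vert_\Gamma\) is trivial.  If \(y' = 0\), then \(T = s\)
  and \(D \cdot T > 0\).  Otherwise \(y' \geq y\), and
  \[
  (m'/y')^2 = \Delta + 1/y'^2 \leq \Delta + 1/y^2 = (m/y)^2.
  \]
  Therefore \(D \cdot T = 2\Delta(my' - m'y) \geq 0\).
\end{proof}

\begin{lemma}
\label{valueone}
We have \(\wa(Z) = 3 + \Delta y/(nm)\).  If \(k \geq 6\), adding one or
both points of \(L \cap Q\) to \(Z\) does not change this value.
\end{lemma}
\begin{proof}
  By~\eqref{pullback},
  \[
  \tfrac12 g^\ast \delta = ny \left( H - \tfrac1j E_L - \tfrac1k E_Q \right) - mE_o,
  \qquad \tfrac12 g^\ast B = H - E_L, \qquad g^\ast C = 2H - E_Q.
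  \]
  Put \(w = 3 + \Delta y/(nm)\) and \(\epsilon = ny/m\), so that \(w = 3 +
  \epsilon\theta\).  Then
  \begin{equation}
  \label{decomp}
  wH - E = \frac{1}{2m} g^\ast \delta + \left(1 - \frac{\epsilon}{j}\right)(H - E_L)
  + \left(1 - \frac{\epsilon}{k}\right)(2H - E_Q).
  \end{equation}
  Equation~\eqref{pell} gives \(\epsilon < \theta^{-1/2} \leq \sqrt6\), so
  the coefficients are positive.  Each term has an effective multiple and
  is orthogonal to the nef class \(g^\ast D\).  Lemma~\ref{certificate}
  now gives \(\wa(Z) = w\).

  If \(k \geq 6\), then \(\theta \geq 1/3\) and \(1/j + 1/k \leq 1/2\), so
  the last two coefficients in~\eqref{decomp} have sum at least \(2 -
  \sqrt3/2 > 1\).  The effective \(\Q\)-divisor of degree \(w\) on \(\P^2\)
  given by~\eqref{decomp} thus has multiplicity at least \(1\) at both
  points of \(L \cap Q\).  Adding these points therefore does not increase
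  \(\wa\), and adding points never decreases it.
\end{proof}

\begin{corollary}
\label{allr}
Theorem~\ref{main}\textup{(1)} holds, and \(\cW_r\) is infinite for \(r =
12\) and \(r \geq 15\).
\end{corollary}
\begin{proof}
  The ratio \(y/m = (\Delta + y^{-2})^{-1/2}\) is strictly increasing in
  \(y\), so each admissible pair yields infinitely many values.  The pair
  \((3,4)\) has \(r = 12\) and \(n = \Delta = 6\), which gives
  Theorem~\ref{main}(1).  The pair \((4,5)\) has \(r = 15\).  For \(h \geq
  3\), the pairs \((h,2h)\), \((h+1,2h)\), and \((h,2h+2)\) have \(r =
  5h+1\), \(5h+2\), and \(5h+5\).  Adding points of \(L \cap Q\) to the
  second of these gives \(r = 5h+3\) and \(5h+4\).
\end{proof}

\section{Points on an elliptic curve and the asymptotic resurgence}
\label{quadric}

The second construction is most easily described on \(S = \P^1 \times
\P^1\).  Letters from Section~\ref{conic} will be reused for the objects
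which play the same roles.  Let \((k,\lambda)\) be \((5,2)\) or \((6,1)\),
and put \(\Delta = 4\lambda + 2\), which is \(10\) or \(6\) respectively.
Fix a solution of \(m^2 - \Delta y^2 = 1\) in positive integers.

Let \(Q\) be an elliptic curve, and let \(\sigma\) be translation by a
point of order two.  Choose line bundles \(f_1\) and \(f_2\) of degree two
on \(Q\) such that \(t_0 = f_2 - f_1\) has infinite order.  The two pencils
embed \(Q\) in \(S\) as a curve of bidegree \((2,2)\).  Translation by a
point of order two preserves each line bundle of degree two, so \(\sigma\)
acts on both factors of \(S\).  Neither action is trivial, since the
covering involutions of the pencils have fixed points and \(\sigma\) has
none.  Thus \(\sigma\) extends to an involution of \(S\) with four fixed
points \(o_0,\ldots,o_3\), none of them on \(Q\).

The map \(Q \to \Pic^0(Q)\) given by \(p \mapsto f_1 - p - \sigma p\) is
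surjective.  We may therefore choose \(p_1,\ldots,p_k \in Q\), with images
\(t_1,\ldots,t_k\), such that \(t_0,\ldots,t_{k-1}\) are linearly
independent over \(\Z\) and
\[
\tau = (2\lambda+1) t_0 + \lambda(t_1 + \cdots + t_k)
\]
has order exactly \(y\).  The relations among the \(t_i\) form a group of
rank one, and the vector \((2\lambda+1,\lambda,\ldots,\lambda)\) is
primitive.  Hence
\begin{equation}
\label{relations}
\sum_{i=0}^k n_i t_i = 0 \quad \Longleftrightarrow \quad
(n_0,\ldots,n_k) \in y\Z \cdot (2\lambda+1,\lambda,\ldots,\lambda).
\end{equation}
In particular \(t_1,\ldots,t_k\) are distinct, and differ from \(0\) and
\(-t_0\).  So the \(2k\) points \(p_i\) and \(\sigma p_i\) are distinct,
and none lies on either of the two (\(\sigma\)-invariant) rulings through
\(o_0\).

Let \(X\) be the blow-up of \(S\) at \(o_0\) and these \(2k\) points.
Write \(F_1\) and \(F_2\) for the classes of the rulings, \(R_0\) for the
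exceptional curve over \(o_0\), and \(N_i\) for the sum of the exceptional
curves over \(p_i\) and \(\sigma p_i\).  We keep the name \(Q\) for the
strict transform, of class \(2F_1 + 2F_2 - \sum N_i\).  Contracting the
curves \(L_1 = F_1 - R_0\) and \(L_2 = F_2 - R_0\) together with the
\(N_i\) exhibits \(X\) as the blow-up of \(\P^2\) along a set \(Z\) of
\(2k+2\) distinct points, with
\[
H = F_1 + F_2 - R_0, \qquad E = L_1 + L_2 + \sum_i N_i.
\]
A class \(aF_1 + bF_2 - \sum n_i N_i\) has degree \(2(a + b - \sum n_i)\)
on \(Q\).  When this degree is zero, its restriction to \(Q\) is \(bt_0 +
\sum n_i t_i\).  In particular, the class
\[
P = \lambda Q + F_1 + F_2 = (2\lambda+1)(F_1+F_2) - \lambda \sum_i N_i
\]
has \(P \cdot Q = 0\) and \(P\vert_Q = \tau\).  It is nef, and \(P^2 =
\Delta\).  Set
\[
G = yP - mR_0, \qquad D = mP - \Delta y R_0,
\]
so that \(G^2 = -1\), \(D^2 = \Delta\), and \(D \cdot G = 0\).

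\begin{lemma}
\label{neftwo}
The class \(2G\) is effective, and \(D\) is nef.
\end{lemma}
\begin{proof}
  Let \(X'\) be the blow-up of \(X\) at \(o_1\), \(o_2\), \(o_3\), with
  exceptional curves \(R_1\), \(R_2\), \(R_3\).  It suffices to prove the
  claims on \(X'\).  The fixed locus of \(\sigma\) on \(X'\) is \(R = R_0 +
  \cdots + R_3\), so \(Y = X'/\sigma\) is a smooth rational surface.  Let
  \(g : X' \to Y\) be the quotient map.  The curve \(\Gamma = Q/\sigma\) is
  smooth and elliptic, and \(g^\ast \Gamma = Q = -K_{X'} + R = -g^\ast
  K_Y\).  Thus Lemma~\ref{anticanonical} applies, with \(A = g_\ast P\).

  The class \(\delta = g_\ast G\) has \(g^\ast \delta = 2G\), and so
  \(\delta \in \Lambda\), \(\delta^2 = -2\), and \(\delta \cdot A > 0\).
  Its restriction to \(\Gamma\) is the norm of \(G\vert_Q = y\tau\), which
  is trivial.  Hence \(\delta\) is effective, and so is \(2G\).

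  Since \(g^\ast g_\ast D = 2D\), it remains to show that \(g_\ast D\) is
  nef.  Let \(T \subset Y\) be a curve as in Lemma~\ref{anticanonical}(1),
  and write
  \[
  \widehat T = g^\ast T = aF_1 + bF_2 - \sum_i n_i N_i - \sum_{l=0}^3 m_l R_l.
  \]
  We must check that \(D \cdot \widehat T \geq 0\).

  If \(T^2 = -1\), then \(\widehat T^2 = -2\) and \(\widehat T \cdot Q =
  2\).  Let \(v\) be the orthogonal projection of \(\widehat T\) to the
  span of \(P\) and \(R_0\).  By~\eqref{hodge}, it is enough to show that
  \(v^2 \geq 0\).  The orthogonal complement of this span is negative
  definite.  It contains \(Q\), \(R_1\), \(R_2\), \(R_3\), and the space of
  combinations of the \(N_i\) with coefficient sum zero, and these are
  mutually orthogonal.  As \(Q^2 = 8 - 2k\), we obtain
  \[
  v^2 \geq -2 + \frac{2}{k-4} + m_1^2 + m_2^2 + m_3^2 + 2\sum_i (n_i - \bar n)^2.
  \]
  By~\eqref{variance}, the right side is nonnegative unless \(k = 6\),
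  \(m_1 = m_2 = m_3 = 0\), and all \(n_i\) are equal.  In that case \(a + b
  = 6n_1 + 1\) is odd, so \(ab\) is even.  The equation \(2ab - 12n_1^2 -
  m_0^2 = -2\) then gives \(m_0^2 \equiv 2 \pmod 4\), which is impossible.

  If \(T^2 = -2\), then \(\widehat T\vert_Q\) is trivial.
  By~\eqref{relations}, \(\widehat T = y'P - \sum m_l R_l\) with \(y \mid
  y'\), and \(y' \geq 0\) because \(P\) is nef.  We have
  \[
  D \cdot \widehat T = \Delta(my' - m_0y), \qquad m_0^2 \leq \Delta y'^2 + 4,
  \]
  the inequality coming from \(\widehat T^2 = -4\).  If \(y' = 0\), then
  \(m_0 \leq 0\) because \(\widehat T\) is effective.  If \(y' = y\), then
  \(m_0^2 \leq m^2 + 3\), and so \(m_0 \leq m\) because \(m \geq 2\).  If
  \(y' \geq 2y\), then \((m_0/y')^2 \leq \Delta + 1/y^2 = (m/y)^2\).  In
  all three cases \(D \cdot \widehat T \geq 0\).
\end{proof}

\begin{lemma}
\label{valuetwo}
We have \(\wa(Z) = 3 + y/(m-y)\).  In particular, \(\cW_{14}\) is infinite.
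\end{lemma}
\begin{proof}
  For \(w = 3 + y/(m-y)\), comparing coefficients gives
  \[
  wH - E = (w-1)(F_1+F_2) - (w-2)R_0 - \sum_i N_i
  = \frac{G + (m - (\lambda+1)y) \, Q}{m-y}.
  \]
  Here \(m/y > \sqrt{\Delta} > \lambda + 1\), so the right side has an
  effective multiple.  It is orthogonal to \(D\), and
  Lemma~\ref{certificate} applies.  Distinct solutions \((m,y)\) give
  distinct values of \(w\), and \(Z\) has \(14\) points when \(k = 6\).
\end{proof}

For \(k = 5\) we can also compute the asymptotic resurgence.  The last
step of the argument is the degree comparison
of~\cite{bh},\cite{ghvt}.

\begin{lemma}[$=$ Theorem~\ref{resurgence}]
If \(k = 5\), then \(\wrho(Z) = 4/\wa(Z) = 4(m-y)/(3m-2y)\).
\end{lemma}
\begin{proof}
  We first show that \(M = 4H - E = Q + L_1 + L_2\) is base point free.
  Any base point lies on \(Q\), \(L_1\), or \(L_2\).  Since \(M \cdot Q =
  2\) and \(M \cdot L_i = 1\), the restriction of \(M\) to each of these
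  curves is base point free, and it is enough to prove that
  \[
  H^1(X, L_1 + L_2) = H^1(X, Q + L_2) = H^1(X, Q + L_1) = 0.
  \]
  The \(L_i\) are disjoint \((-1)\)-curves on a rational surface, so
  \(H^1(X,L_1+L_2) = H^1(X,L_i) = 0\).  The restrictions of \(Q + L_1\) and
  \(Q + L_2\) to \(Q\) are \(2t_0 + \sum_{i \geq 1} t_i\) and \(3t_0 +
  \sum_{i \geq 1} t_i\).  These are nontrivial line bundles of degree zero
  by~\eqref{relations}, and so have no cohomology.  The restriction
  sequences to \(Q\) now give the other two vanishings.

  It follows that the quartics in \(I\) generate the ideal sheaf of \(Z\),
  so \(|H|\) and \(|M|\) embed \(X\) in a product of two projective spaces.
  Apply Fujita's vanishing theorem~\cite[Theorem 1.4.35]{lazarsfeld} to the
  ideal sheaf of \(X\) in this product.  We obtain a constant \(c\) such
  that, for \(d,n \geq c\), every section of \(dH + nM\) is the restriction
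  of a form of bidegree \((d,n)\).  In other words, for \(n \geq c\) the
  ideals \(I^{(n)}\) and \(I^n\) agree in degrees at least \(4n + c\).

  Note that \(3 < \wa(Z) < 4\), and hence \(\alpha(I) = 4\).  If \(a/b <
  4/\wa(Z)\), then for large \(t\) we have \(\alpha(I^{(at)}) < 4bt =
  \alpha(I^{bt})\), so \(I^{(at)} \not\subset I^{bt}\).  If \(a/b >
  4/\wa(Z)\), then \(a > b\), and for large \(t\) every nonzero form in
  \(I^{(at)} \subset I^{(bt)}\) has degree at least \(at \, \wa(Z) \geq 4bt
  + c\).  Thus \(I^{(at)} \subset I^{bt}\).
\end{proof}

\section{At most nine points}
\label{nine}

We use the theorem of Testa, V\'arilly-Alvarado, and Velasco~\cite{tvv}
that a smooth projective rational surface with big anticanonical class,
over an algebraically closed field, has a finitely generated Cox ring.  The
effective cone of such a surface is spanned by finitely many effective
divisors, and every nef divisor on it is semiample~\cite{hukeel}.

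\begin{lemma}[$=$ Theorem~\ref{main}(3)]
\label{finite}
If \(r \leq 9\), then \(\cW_r\) is finite.
\end{lemma}
\begin{proof}
  Let \(U\) be an irreducible locally closed subvariety of the space of
  \(r\)-tuples of distinct points.  By Noetherian induction, it suffices to
  show that \(\wa\) is constant on a nonempty open subset of \(U\).  Let
  \(X\) be the geometric generic fiber of the family of blow-ups over
  \(U\).  Every divisor class on \(X\) is a combination of \(H\) and the
  exceptional classes, and so is defined on the whole family.

  Suppose that \(-K_X\) is big, and let \(w\) be the least number for which
  \(wH - E\) lies in the effective cone of \(X\).  Then \(w\) is rational, a
  multiple of \(wH - E\) is effective, and there is a nonzero base point
  free divisor \(D\) with \(D \cdot (wH - E) = 0\).  Effectivity and base
  point freeness both spread from the generic fiber to the fibers over a
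  nonempty open set.  On that set \(\wa = w\) by Lemma~\ref{certificate}.

  Suppose instead that \(-K_X = 3H - E\) is not big.  This class is
  effective and has square \(9 - r \geq 0\).  In its Zariski decomposition
  \(P + N\) we have \(0 = P^2 = 9 - r - N^2\), so \(r = 9\) and \(N = 0\).
  Thus \(-K_X\) is nef.  On any fiber, an irreducible curve on which \(3H -
  E\) is negative must be the strict transform of a component of a cubic
  through the nine points, so only finitely many classes can occur.  None
  of these is effective on \(X\).  By semicontinuity, none is effective on
  the fibers over some nonempty open set.  There \(3H - E\) is effective
  and nef with square zero, and \(\wa = 3\) by Lemma~\ref{certificate}.
\end{proof}

By contrast, for larger \(r\) no bounded range of symbolic powers
determines the Waldschmidt constant.

\begin{corollary}
Let \(r = 12\) or \(r \geq 14\), and let \(N\) be a positive integer.
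There are two sets of \(r\) distinct points in \(\P^2\) with different
Waldschmidt constants whose \(m\)th symbolic powers have the same Hilbert
function for every \(m \leq N\).
\end{corollary}
\begin{proof}
  Zero-dimensional subschemes of \(\P^2\) of a given length have only
  finitely many Hilbert functions, while \(\cW_r\) is infinite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bauer}
Th.~Bauer, \emph{Seshadri constants on algebraic surfaces}, Math. Ann.
\textbf{313} (1999).

\bibitem{bh}
C.~Bocci and B.~Harbourne, \emph{Comparing powers and symbolic powers of
ideals}, J. Algebraic Geom. \textbf{19} (2010).

\bibitem{dr}
C.~Dionne and M.~Roth, \emph{Seshadri constants on
\(\P^1 \times \P^1\) and applications to the symplectic packing problem},
preprint, 2024.

\bibitem{dst}
M.~Dumnicki, T.~Szemberg, and H.~Tutaj-Gasi\'nska, \emph{Symbolic powers of
planar point configurations II}, J. Pure Appl. Algebra \textbf{220} (2016).

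\bibitem{eckl}
T.~Eckl, \emph{Nagata's conjecture: proof and formalization by Open AI},
arXiv:2612.02169.

\bibitem{farnik}
{\L}.~Farnik, J.~Gwo\'zdziewicz, B.~Hejmej, M.~Lampa-Baczy\'nska, G.~Malara,
and J.~Szpond, \emph{Initial sequences and Waldschmidt constants of planar
point configurations}, Internat. J. Algebra Comput. \textbf{27} (2017).

\bibitem{ghm}
A.~V. Geramita, B.~Harbourne, and J.~Migliore, \emph{Classifying Hilbert
functions of fat point subschemes in \(\P^2\)}, Collect. Math. \textbf{60}
(2009).

\bibitem{ghvt}
E.~Guardo, B.~Harbourne, and A.~Van Tuyl, \emph{Asymptotic resurgences for
ideals of positive dimensional subschemes of projective space}, Adv. Math.
\textbf{246} (2013).

\bibitem{harbourne}
B.~Harbourne, \emph{Anticanonical rational surfaces}, Trans. Amer. Math.
Soc. \textbf{349} (1997).

\bibitem{hr}
B.~Harbourne and J.~Ro\'e, \emph{Discrete behavior of Seshadri constants on
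surfaces}, J. Pure Appl. Algebra \textbf{212} (2008).

\bibitem{hukeel}
Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J.
\textbf{48} (2000).

\bibitem{lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{lesieutre}
J.~Lesieutre, \emph{The diminished base locus is not always closed},
Compos. Math. \textbf{150} (2014).

\bibitem{looijenga}
E.~Looijenga, \emph{Rational surfaces with an anti-canonical cycle}, Ann. of
Math. (2) \textbf{114} (1981).

\bibitem{oguiso}
K.~Oguiso, \emph{Seshadri constants in a family of surfaces}, Math. Ann.
\textbf{323} (2002).

\bibitem{openai}
OpenAI, \emph{Nagata's conjecture for plane curves}, preprint, September
2026, github.com/openai/math.

\bibitem{tvv}
D.~Testa, A.~V\'arilly-Alvarado, and M.~Velasco, \emph{Big rational
surfaces}, Math. Ann. \textbf{351} (2011).

\end{thebibliography}

\end{document}
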